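\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\usepackage{enumitem}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\MIC}{\mathrm{MIC}}
\newcommand{\T}{\mathrm{\scriptscriptstyle T}}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title{On the power of the maximal information coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{R11} proposed the maximal information coefficient, a widely used rank statistic whose low power in simulations has been debated ever since. This paper determines how weak a dependence the coefficient can detect. Suppose it is computed from $n$ observations over grids with at most $B=n^a$ cells, $0<a<1$. We show that under independence it equals $B\{\log_2(n/B)+\frac12\log_2\log n+O_p(1)\}/(4n)$, with fluctuations of order $B^{1/2}/n$ up to logarithmic factors. For every $a$, the resulting test has trivial power against Gaussian and mixture alternatives at distance $n^{-1/2}$. For the default $a=0.6$, the detection boundary is $n^{-7/20+o(1)}$ for Gaussian and Farlie alternatives, and is of exact order $n^{-1/5}$ for the least favourable smooth mixture. The coefficient is thus rate sub-optimal, and neither it nor Chatterjee's rank correlation dominates the other.
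\end{abstract}

{\bf Keywords:} Dependence measure; Detection boundary; Independence test; Maximal information coefficient; Rate-optimality.

\section{Introduction}\label{sec:intro}

Consider $n$ independent copies $X_i=(U_i,V_i)$ of a pair $(U,V)$ of real random variables with continuous distribution functions. Our subject is the test of
\[
H_0:\ U\text{ and }V\text{ are independent}
\]
that rejects for large values of the maximal information coefficient of \citet{R11}. This coefficient is the largest normalized mutual information that can be obtained by drawing a grid with at most $B$ cells on the scatterplot. The recommended choice is $B=n^{0.6}$.

The power of the test was questioned as soon as it appeared. \citet{GHH12}, \citet{ST14} and \citet{KA14} found it weak in simulations, and \citet{R18} carried out a large further comparison. Modifications meant to increase power were put forward by \citet{LT13} and \citet{R16}; the latter authors point to the upward bias of a maximum under independence as a possible cause of the problem. The available theory is about consistency. The coefficient tends to zero under $H_0$ \citep{R11}, and for suitable $B$ it converges to a population measure \citep{R16,LJ21}. Its null mean and standard deviation are obtained by simulation \citep{RVBV16}. To our knowledge, the following three questions have remained open.
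\begin{enumerate}[label=(\roman*)]
\item {\it Null behaviour.} How large is the coefficient under $H_0$, and how much does it fluctuate?
\item {\it Rate-optimality.} Does the test have power against alternatives at distance $n^{-1/2}$ from $H_0$?
\item {\it Detection boundary.} If not, at what distance does its power begin?
\end{enumerate}

For the rank correlation $\xi_n$ of \citet{C21}, the second question was answered by \citet{SDH22}. They sort the sample by its first coordinate, replace $\xi_n$ by an asymptotic representation in the concomitants, and show that the representation is orthogonal to the score. Le Cam's third lemma then gives trivial power. They also show that Hoeffding's $D$, Blum--Kiefer--Rosenblatt's $R$ and Bergsma--Dassios--Yanagimoto's $\tau^*$ are rate-optimal. \citet{ADN24} went on to locate the detection boundary of $\xi_n$ at $n^{-1/4}$.

We answer the three questions by carrying the idea of \citet{SDH22} over to a statistic defined by optimization. Our representation is the best segmentation of a binary sequence of concomitants (Proposition~\ref{prop:rep}). The segmentation depends on the data in a complicated way, yet the fitted log-likelihood ratio is nearly orthogonal to every smooth score. No central limit theorem is available, and the boundaries lie outside the contiguous range. We therefore replace Le Cam's third lemma by a coupling and an anti-concentration bound. The results are Theorems~\ref{thm:null} and~\ref{thm:power}. All proofs are in the appendix.

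\section{The coefficient and its independence test}\label{sec:prelim}

\subsection{The considered coefficient}

Fix $a\in(0,1)$ and put $B\equiv n^a$. Logarithms are natural unless a base is shown. A $k\times k'$ grid $G$ divides the plane into $k$ rows and $k'$ columns by lines parallel to the axes. Let $I_n(G)$ be the mutual information between row and column under the empirical distribution.

\begin{definition}\label{def:mic}
The maximal information coefficient of \citet{R11} is
\[
\MIC_n\equiv\max_{k,k'\ge2,\ kk'\le B}\ \ \max_{G\text{ a }k\times k'\text{ grid}}\ \frac{I_n(G)}{\log\min(k,k')}.
\]
\end{definition}

Since $\MIC_n$ is a function of the ranks, we may and do take $U$ and $V$ uniform on $[0,1]$. We write
\[
S_n\equiv(n\log2)\,\MIC_n,\qquad \ell\equiv\lfloor B/2\rfloor,\qquad M\equiv n/\ell,\qquad x_n\equiv\log M+\tfrac12\log\log n .
\]

\subsection{Asymptotic representation}

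Let $V_{[1]},\dots,V_{[n]}$ be the second coordinates, listed in increasing order of the first. For $q\in(0,1)$ put $b_i\equiv I(V_{[i]}\le q)$, where $I(\cdot)$ is the indicator function. Under $H_0$ these bits are independent Bernoulli$(q)$ variables. An interval $J\subset\{1,\dots,n\}$ on which the bits have average $p_J$ receives the value
\[
y(J)\equiv|J|\,K(p_J,q),\qquad K(p,q)\equiv p\log\frac pq+(1-p)\log\frac{1-p}{1-q}.
\]
Define
\[
Z(q)\equiv\max\Big\{\sum_{i=1}^{\ell}y(J_i):\ J_1,\dots,J_\ell\text{ are intervals that partition }\{1,\dots,n\}\Big\},
\]
and define $Z^\T(q)$ likewise with the coordinates exchanged. By convexity of $K$, refining a partition cannot lower its value. Among grids with two rows separated at height $q$ and at most $\ell$ columns,
\begin{equation}\label{eq:tworow}
\max_G nI_n(G)=Z(q)-nK\{F_n(q),q\},
\end{equation}
where $F_n$ is the empirical distribution function of the $V_i$.

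\begin{proposition}[Grids with two rows]\label{prop:two}
Under $H_0$, each of the following holds with probability at least $1-e^{-2B}$ for large $n$.
\begin{enumerate}[label=(\roman*)]
\item For any $q\in(0,1)$, which may depend on $n$, and a constant $C$ depending only on $a$,
\[
Z(q)\le\frac\ell2\{\log(Mc_q)+C\},\qquad c_q\equiv1+\Big\{\frac{\log n}{-\log\min(q,1-q)}\Big\}^{1/2}.
\]
\item For fixed $q\in(0,1)$ and a constant $C_q$, we have $Z(q)\ge\ell(x_n-C_q)/2$.
\end{enumerate}
\end{proposition}

The precision $O(\ell)$ in these bounds matters, because the height $q$ has no effect on the two leading terms. It lets us discard lines near the edge of the square.

\begin{proposition}[Representation]\label{prop:rep}
Let $Q$ be the set of multiples of $n^{-3}$ in $(0,1)$. There are constants $\varepsilon\in(0,1/2)$ and $C$, depending only on $a$, such that
\[
Z^*\equiv\max_{q\in Q\cap[\varepsilon,1-\varepsilon]}\max\{Z(q),Z^\T(q)\}
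\]
satisfies $S_n=Z^*+O_p(1)$ and $\pr(|Z^*-\ell x_n/2|\le CB)\to1$. This holds under $H_0$, and also under any sequence of copula densities $c_n$ with $n\int(c_n-1)^2\le B$.
\end{proposition}

\subsection{Independence test}

\begin{theorem}[Null behaviour]\label{thm:null}
Under $H_0$, for every $a\in(0,1)$,
\begin{enumerate}[label=(\roman*)]
\item $\displaystyle \MIC_n=\frac{B}{4n}\Big\{\log_2\frac nB+\frac12\log_2\log n+O_p(1)\Big\}$;
\item there are constants $m_n$ with $\MIC_n-m_n=O_p\{B^{1/2}(\log n)^{3/2}/n\}$;
\item $\sup_t\pr\{|\MIC_n-t|\le B^{1/2}(\log n)^{-2}/n\}\to0$.
\end{enumerate}
\end{theorem}

\begin{remark}
A nearly optimal grid has two rows and spends its columns on isolating about $B/4$ stretches of $O(\log n)$ observations in which one row is over-represented. Corrections of order $\log\log n$ are familiar from the scan statistic for a single stretch \citep{SV95,KW14}. The main work in Proposition~\ref{prop:two} is to show that no other arrangement of polynomially many cuts does better by more than $O(B)$.
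\end{remark}

The null distribution of $\MIC_n$ depends only on $n$ and $B$. For $\alpha\in(0,1)$, let $t_{n,\alpha}$ be its $(1-\alpha)$-quantile. We study the test
\[
T_\alpha\equiv I(\MIC_n>t_{n,\alpha}),
\]
which is also the permutation test. By Theorem~\ref{thm:null}(iii), its size tends to $\alpha$.

\section{Local power analysis}\label{sec:power}

We consider two families indexed by $\Delta\ge0$, corresponding to the rotation and mixture families of \citet{SDH22}.

\medskip
(A) Gaussian alternatives. The pair $(U,V)$ has the copula of a bivariate normal distribution with correlation $\Delta$.

\medskip
(B) Mixture alternatives. The pair $(U,V)$ has density $1+\Delta s(u,v)$ on $[0,1]^2$, with $\Delta\le1$. This is a mixture of the independence copula and the copula with density $1+s$.

\begin{assumption}\label{asp}
It holds that
\begin{enumerate}[label=(\roman*)]
\item $|s|\le1$, $\int s^2>0$, and $\int_0^1s(u,v)\dd u=\int_0^1s(u,v)\dd v=0$;
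\item the functions $u\mapsto\int_0^qs(u,v)\dd v$ and $v\mapsto\int_0^qs(u,v)\dd u$ have total variation bounded uniformly in $q$.
\end{enumerate}
\end{assumption}

Part (ii) holds whenever $s$ is Lipschitz. Put
\[
\sigma(q)\equiv\max_{t}\Big|\int_0^t\!\!\int_0^qs(u,v)\dd v\dd u\Big|,
\]
and define $\sigma^\T(q)$ with the coordinates exchanged. We call $s$ \emph{non-degenerate} if $\sigma(q)>0$ and $\sigma^\T(q)>0$ for all $q\in(0,1)$. This says that the dependence survives when either variable is dichotomized at any level.

\begin{example}[Farlie alternatives]
The function $s(u,v)=(1-2u)(1-2v)$ satisfies Assumption~\ref{asp}. It is non-degenerate, with $\sigma(q)=\sigma^\T(q)=q(1-q)/4$.
\end{example}

Let $\beta_n$ denote the power of $T_\alpha$ when $\Delta=\Delta_n$.

\begin{theorem}[Power analysis]\label{thm:power}
Suppose that Assumption~\ref{asp} holds whenever family (B) is considered.
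\begin{enumerate}[label=(\roman*)]
\item Let $a\in(0,1)$. In both families, $\beta_n\to\alpha$ if $\Delta_n=O(n^{-1/2})$.
\item Let $a\in(0,2/3)$. In family (B),
\[
\beta_n\to\begin{cases}
\alpha&\text{if }n\Delta_n^2\le B^{1/2}(\log n)^{-3},\\
1&\text{if }n\Delta_n^2\ge B^{1/2}(\log n)^{2}\text{ and $s$ is non-degenerate}.
\end{cases}
\]
In family (A) with $\Delta_n=n^{-\gamma}$, we have $\beta_n\to\alpha$ if $\gamma>1/2-a/4$, and $\beta_n\to1$ if $0<\gamma<1/2-a/4$.
\item Let $a\in(0,1)$ and consider family (B). For every $s$ there is a constant $C_s$ such that $\beta_n\to1$ if $n\Delta_n^2\ge C_sB$. Conversely, there is an infinitely differentiable $s$, depending only on $a$, such that $\beta_n\to\alpha$ whenever $n\Delta_n^2\le B$.
\end{enumerate}
\end{theorem}

\begin{remark}
An alternative adds an amount of order $n\Delta_n^2$ to the value of the grids that can see it. If the grid selected by the noise is one of them, this gain need only exceed the null fluctuation, which is about $B^{1/2}$. Otherwise the gain must pay for a move to a different grid, at a cost of order $B$. This is the reason for the two boundaries.
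\end{remark}

\section{Discussion}\label{sec:dis}

Table~\ref{tab} sets our results for the default $B=n^{0.6}$ beside those known for other rank tests. The maximal information coefficient loses a power of $n$ against $D$, $R$ and $\tau^*$ in every family considered. It detects weaker Gaussian dependence than Chatterjee's coefficient, but is worse in its least favourable direction. A smaller $a$ improves both of its boundaries, although no $a>0$ makes the test rate-optimal.

\begin{table}[!htb]
\centering
\caption{Detection boundaries for $\Delta_n$.}\label{tab}
\begin{tabular}{lcc}
\toprule
& Gaussian, Farlie & Least favourable smooth mixture\\
\midrule
$D$, $R$, $\tau^*$ \citep{SDH22} & $n^{-1/2}$ & $n^{-1/2}$\\
$\xi_n$ \citep{ADN24} & $n^{-1/4}$ & $n^{-1/4}$\\
$\MIC_n$ with $B=n^{0.6}$ & $n^{-7/20+o(1)}$ & $n^{-1/5}$\\
\bottomrule
\end{tabular}
\end{table}

Some points remain open. We have not found a limiting null distribution, closed the logarithmic gap in Theorem~\ref{thm:power}(ii), or extended that part to $a\ge2/3$. Our theorems concern the coefficient of Definition~\ref{def:mic}. They do not cover the heuristic approximations used in software, or the variants of \citet{R16}, which search over fewer grids.

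\appendix
\section{Proofs}

Throughout, $n$ is large. The letters $c,C$ and the relations $\lesssim$, $\gtrsim$, $\asymp$ involve positive constants that do not depend on $n$. In Sections~\ref{app:aux} and~\ref{app:upper} they do not depend on $q$ either. Standard concentration inequalities are used as stated in \citet{BLM13}. We also use the maximal form of Chernoff's bound: the running means $\bar b_m$ of independent Bernoulli$(q)$ variables satisfy
\begin{equation}\label{eq:chernoff}
\pr\{K(\bar b_m,q)\ge\delta\text{ for some }m\ge m_0\}\le2e^{-m_0\delta}.
\end{equation}

\subsection{Auxiliary lemmas}\label{app:aux}

Let $H^2(p,p')\equiv(\sqrt p-\sqrt{p'})^2+(\sqrt{1-p}-\sqrt{1-p'})^2$, and write $p=\sin^2\phi_p$ with $\phi_p\in[0,\pi/2]$. Then $H$ is a metric, $H^2\le K$, and $H^2(p,p')=2-2\cos(\phi_p-\phi_{p'})\asymp(\phi_p-\phi_{p'})^2$.

The first lemma bounds the probability that a change point is located exactly.

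\begin{lemma}\label{lem:cut}
Let $p,p'\in[0,1]$ and $k\ge0$. Let $b_{-k+1},\dots,b_k$ be independent, Bernoulli$(p)$ up to index $0$ and Bernoulli$(p')$ afterwards. Let $L(t)$ be their likelihood when the change is placed after index $t$. The event that $L(t)\le L(0)$ for $-k\le t<0$ and $L(t)<L(0)$ for $0<t\le k$ has probability
\[
\pi\lesssim(k+1)^{-1}+H^2(p,p').
\]
\end{lemma}

\begin{proof}
We may assume $k\ge1$ and $0<|\phi_p-\phi_{p'}|\le1/2$. Suppose that $p$ is at least as close to $1/2$ as $p'$; the other case is symmetric. We have
\[
p-p'=\sin(\phi_p-\phi_{p'})\sin(\phi_p+\phi_{p'}),\qquad \sin2\phi_p\ge\sin(\phi_p+\phi_{p'})\cos(\phi_p-\phi_{p'}).
\]
Hence $\chi^2\equiv(p-p')^2/\{p(1-p)\}\le4\tan^2(\phi_p-\phi_{p'})\lesssim H^2(p,p')$.

Let $N\equiv\min(k,\lfloor1/\chi^2\rfloor)$. On bit strings indexed by $-k+1,\dots,k+N$, let $P_t$ be the law with the change after $t$. For $0\le t\le N$, let $A_t$ be the set of strings $b$ for which $t$ is the last maximizer of $t'\mapsto P_{t'}(b)$ over $|t'-t|\le k$. These sets are disjoint, and $P_t(A_t)=\pi$. Under $P_N$, the ratios $P_t/P_N$ for $t=N,\dots,0$ form a martingale. Doob's inequality gives
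\[
(N+1)\pi\le\sum_b\max_{0\le t\le N}P_t(b)\le2(1+\chi^2)^{N/2}\le2e^{1/2}.\qedhere
\]
\end{proof}

Now let $q\le1/2$ and $\Lambda\equiv\log(1/q)$. An interval has \emph{type} $(m,j)$ if it has length $m$ and contains $j$ ones. To a type we attach
\[
p\equiv j/m,\qquad y\equiv mK(p,q),\qquad w\equiv\{1+mp(1-p)\}^{-1/2},\qquad \kappa\equiv m^{-1}+H^2(p,q)\le(1+y)/m .
\]

\begin{lemma}\label{lem:count}
For all integers $m\ge1$ and $z\ge0$,
\[
\sum_{j:\,y<z+1}w\lesssim(1+z)^{1/2},\qquad\qquad \sum_{(m,j):\,z\le y<z+1}w\kappa^2\lesssim1+(z/\Lambda)^{1/2}.
\]
\end{lemma}

\begin{proof}
For $j<m$ we have $w\le2m^{1/2}(\phi_{(j+1)/m}-\phi_{j/m})$. Also, $y<z+1$ implies $|\phi_p-\phi_q|\lesssim\{(1+z)/m\}^{1/2}$. Telescoping gives the first bound. It implies the second for $z=0$, where $\kappa\le2/m$. For $z\ge1$ we split the second sum into three parts.

{\it Types with $p<q/2$.} Here $K(p,q)\asymp q$, so $m\asymp z/q$, $j\lesssim z$ and $\kappa\lesssim q$. For fixed $j$ we have $\partial y/\partial m=\log\{(1-p)/(1-q)\}\ge q/2$, so $O(1/q)$ values of $m$ occur. As $w\lesssim(1+j)^{-1/2}$, these types contribute $O(qz^{1/2})$.

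{\it Types with $q/2\le p\le q^{1/2}$.} Here $w\lesssim j^{-1/2}$, $y\lesssim j\Lambda$ and $|j-mq|\lesssim(jmH^2)^{1/2}\le(jy)^{1/2}$. Fix $m$ and a side of $mq$. Since $y$ is convex in $j$ and vanishes at $mq$,
\[
|\partial y/\partial j|\ge y/|j-mq|\gtrsim(z/j)^{1/2}.
\]
By convexity, the slopes $|\partial y/\partial j|$ at the values of $j$ that occur, other than the one farthest from $mq$, sum to at most $1$. The farthest one has $j^{-1/2}\lesssim(\Lambda/z)^{1/2}$. Thus $\sum_jw\lesssim(\Lambda/z)^{1/2}$. Moreover $\kappa\lesssim z/m$ and $m=j/p\gtrsim z/(\Lambda q^{1/2})$. Summing over $m$ gives $O(\Lambda^{3/2}q^{1/2}z^{1/2})$.

{\it Types with $p>q^{1/2}$.} The ratio $K(p,q)/p$ increases in $p>q$, and $p\log(p/q)-p+q\le K(p,q)\le p\Lambda$. Hence $y\asymp j\Lambda$ and $1\le j\asymp z/\Lambda$. Also $\kappa\le3j/m$. First take $p\le1/2$. Then $w\lesssim j^{-1/2}$, and $O(1)$ values of $j$ occur for each $m$, because $\partial y/\partial j\ge y/j\gtrsim1$. Summing over $m\gtrsim z/\Lambda$ gives $O\{(z/\Lambda)^{1/2}\}$. Next take $p>1/2$ and put $i\equiv m-j\lesssim z/\Lambda$. Then $w\lesssim(1+i)^{-1/2}$. At fixed $i$, the derivative of $y$ in $j$ is $\log(p/q)\ge\Lambda/2$, so $O(1)$ values of $j$ occur. Summing over $i$ again gives $O\{(z/\Lambda)^{1/2}\}$.

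Each of the three contributions is $O\{(z/\Lambda)^{1/2}\}$ uniformly in $q\le1/2$.
\end{proof}

\begin{lemma}\label{lem:cap}
Let $A(m)\equiv32\log_+(M/m)$. Under $H_0$, with probability at least $1-e^{-3B}$, every family of disjoint intervals satisfies $\sum_J\{y(J)-A(|J|)\}_+\le C\ell$.
\end{lemma}

\begin{proof}
Write intervals as $(g,g']$ with integer endpoints. Let $2^r\le|J|<2^{r+1}$. If $r\ge1$, cut $J$ at a multiple of $2^{r-1}$ in its middle half, and let $J'$ be the piece of larger value. If $r=0$, let $J'=J$. Then $y(J')\ge y(J)/2$, the length of $J'$ lies in $[2^{r-2},2^{r+1})$, and one endpoint of $J'$, its anchor, is a multiple of $\lceil2^{r-1}\rceil$. Put $A_r\equiv16\log_+(M/2^{r+1})\le A(|J|)/2$. By symmetry it suffices to bound $\Sigma$, the maximum of $\sum\{y(J')-A_r\}_+$ over disjoint families anchored on the left.

Fix anchors $g_1<g_2<\cdots$ and scales $r_1,r_2,\dots$. Let $Y_i$ be the largest value of an interval that starts at $g_i$, has length in $[2^{r_i-2},2^{r_i+1})$, and does not pass the next anchor. The $Y_i$ are independent, and $\pr(Y_i\ge z)\le2e^{-z/8}$ by \eqref{eq:chernoff}. Therefore
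\[
E\{e^{(Y_i-A_{r_i})/16}I(Y_i>A_{r_i})\}\le4e^{-A_{r_i}/8}.
\]
Summing the products of these bounds over all choices of anchors and scales gives
\[
\log Ee^{\Sigma/16}\le\sum_{g,r}4e^{-A_r/8}\lesssim\sum_r\frac n{2^r}\min\{1,(2^{r+1}/M)^2\}\lesssim\ell .
\]
Markov's inequality completes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:two}(i)}\label{app:upper}

By symmetry let $q\le1/2$. Put $x\equiv\log(Mc_q)$. Let $W$ be the maximum of $\sum_i\{y(J_i)-x/2\}$ over partitions into at most $\ell$ intervals. Since $Z(q)\le W+\ell x/2$, we must show that $W\le C\ell$. Among the maximizers, select by a fixed rule one whose cut positions have the largest sum.

{\bf Step I.} We claim that, for any types $\tau_1,\dots,\tau_k$ of total length $n$,
\begin{equation}\label{eq:types}
\pr(\text{the selected partition has types }\tau_1,\dots,\tau_k)\le C^k\prod_{i=1}^kw_ie^{-y_i}\prod_{i=1}^{k-1}(\kappa_i+\kappa_{i+1}).
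\end{equation}
Change the law of the bits to Bernoulli$(p_i)$ on the $i$th interval. On the event in question, this produces the factor $\prod e^{-y_i}$.

The value of a partition is a log-likelihood ratio maximized over the parameters. So, with the $p_i$ held fixed, moving a cut of the selected partition to the left cannot increase the likelihood, and moving it to the right must decrease it. Consequently the event of Lemma~\ref{lem:cut} occurs at the $i$th cut, with $\lfloor\min(m_i,m_{i+1})/3\rfloor$ bits on each side. These events involve disjoint sets of bits. By the triangle inequality for $H$, the $i$th has probability $O(\kappa_i+\kappa_{i+1})$ under the new law. At least $m_i/3$ bits of the $i$th interval are involved in none of them. Given all other bits, these produce the required count with probability $O(w_i)$. This proves \eqref{eq:types}.

{\bf Step II.} Suppose that $r$ intervals of the selected partition have $y_i>x$. Merging each run of the other intervals leaves at most $2r+1$ intervals. By the definition of $W$,
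\[
\sum_i(y_i-x)_+\le W+x/2 .
\]
Let $\theta\equiv1/64$, and define for the selected partition
\[
\Phi\equiv\sum_i\big[(1+\theta)(y_i-x/2)-2\theta(y_i-x)_+-2\theta\{y_i-A(m_i)\}_+-m_i/M\big].
\]
On the event of Lemma~\ref{lem:cap} we have $\Phi\ge(1-\theta)W-C\ell$. By Markov's inequality, it remains to show that $Ee^\Phi\le e^{C\ell}$.

{\bf Step III.} Give a type $\tau$ the mass
\[
\nu(\tau)\equiv w\exp\big[\theta y-2\theta(y-x)_+-2\theta\{y-A(m)\}_+-m/M\big].
\]
For any $t$ we have $y-2(y-t)_+=t-|y-t|$. Using this with $t=A(m)$ and with $t=x$, Lemma~\ref{lem:count} yields
\begin{align*}
N_0&\equiv\sum_\tau\nu(\tau)\lesssim\sum_{m\ge1}e^{-m/M}e^{\theta A(m)}\{1+A(m)\}^{1/2}\lesssim M,\\
N_2&\equiv\sum_\tau\nu(\tau)\kappa^2\lesssim e^{\theta x}\big[1+\{(1+x)/\Lambda\}^{1/2}\big]\lesssim c_qe^{\theta x}.
\end{align*}
Here we used $e^{\theta A(m)}=\max(1,M/m)^{1/2}$ and $x\lesssim\log n$. The integral operator $\mathcal K$ on $L^2(\nu)$ with kernel $\kappa+\kappa'$ has norm at most $2(N_0N_2)^{1/2}\lesssim e^{(1+\theta)x/2}$. By \eqref{eq:types},
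\[
Ee^\Phi\le\sum_{k\le\ell}C^ke^{-k(1+\theta)x/2}\langle1,\mathcal K^{k-1}1\rangle_\nu\le N_0\sum_{k\le\ell}(C')^k\le e^{C''\ell}.\tag*{$\square$}
\]

\subsection{Proof of Proposition~\ref{prop:two}(ii)}

Fix $q<p_1<p_2<1$, and let $x\equiv x_n-C_0\asymp\log n$. For $m$ between $x/K(p_2,q)$ and $x/K(p_1,q)$, define $p(m)\in[p_1,p_2]$ by $mK\{p(m),q\}=x$, and put $t(m)\equiv mp(m)$. Implicit differentiation gives, with $p=p(m)$,
\[
t'(m)-q=K(q,p)\Big/\log\frac{p(1-q)}{q(1-p)}>0 .
\]
So there is a fixed $\delta>0$ such that $t'(m)\ge q+3\delta$ and $p(m)\ge q+3\delta$.

Let $b(J)$ be the number of ones in a set $J$. For an interval $J$ with length in the above range, let $A_J\equiv\{b(J)\ge t(|J|)\}$, on which $y(J)\ge x$. By Stirling's formula, $\pr(A_J)\asymp x^{-1/2}e^{-x}$. Let $J'$ be a second such interval with $|J'|\ge|J|$, and put $d\equiv|J'\setminus J|$ and $d'\equiv|J\setminus J'|\le d$. Since $t(|J'|)\ge t(|J|)+(q+3\delta)(d-d')$, the event $A_{J'}$ requires one of
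\[
b(J)-t(|J|)\ge\delta d,\qquad b(J'\setminus J)\ge(q+\delta)d,\qquad b(J\setminus J')\le(q+3\delta)d'-\delta d .
\]
Given $A_J$, each has probability $O(e^{-cd})$. For the first, the binomial probabilities decay geometrically beyond $t(|J|)$. For the other two, apply the inequality of \citet{H63} for sampling with and without replacement. There are $O\{(1+d)^2\}$ intervals $J'$ with a given $d$ inside a block of length $O(x)$.

Let $N$ count the events $A_J$ that occur inside a block of length $\lceil2x/K(p_1,q)\rceil$. We have shown that $EN\asymp x^{3/2}e^{-x}$ and $EN^2\lesssim EN$, with constants free of $C_0$. Thus $\pr(N>0)\gtrsim x^{3/2}e^{-x}$. Divide $\{1,\dots,n\}$ into such blocks. The number of blocks with $N>0$ is binomial, with mean at least $cnx^{1/2}e^{-x}\ge c'e^{C_0}\ell$. For large $C_0$ it exceeds $\ell$ with probability at least $1-e^{-2B}$. Isolating $\lfloor(\ell-1)/2\rfloor$ of the resulting intervals gives $Z(q)\ge\lfloor(\ell-1)/2\rfloor x$. \qed

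\subsection{Proof of Proposition~\ref{prop:rep} and Theorem~\ref{thm:null}(i)}

Under any copula, with probability tending to one, every gap between consecutive $U_i$ or consecutive $V_i$ contains a point of $Q$. We may then place all lines on $Q$.

Consider under $H_0$ a grid with $3\le k\le k'$, with rows specified by points of $Q$ and columns by intervals of ranks. Then $nI_n(G)$ is at most the sum over columns of the multinomial log-likelihood ratios against the true row probabilities. As in \citet{A20}, the chain rule splits each of these into $k-1$ conditionally binomial terms $y$. By \eqref{eq:chernoff}, each term satisfies $Ee^{0.9y}\le19$ conditionally on the earlier ones. Hence $\pr\{nI_n(G)>z\}\le19^Be^{-0.9z}$. Since $k\le B^{1/2}$ and $k'\le B/3$, there are at most $\exp\{(B/3)\log(n/B)+CB\}$ such grids. The case $3\le k'\le k$ is the same. So, with probability at least $1-e^{-2B}$, grids with $\min(k,k')\ge3$ contribute to $S_n$ at most
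\[
\frac{\log2}{2.7\log3}\,B\log(n/B)+CB\le0.24\,B\log(n/B).
\]

By Proposition~\ref{prop:two}(ii), $Z(1/2)\ge\ell x_n/2-C_1B$, and $\ell x_n/2\sim0.25B\log(n/B)$. For $q\notin[\varepsilon,1-\varepsilon]$ we have
\[
\log c_q\le\tfrac12\log\log n-\tfrac12\log\log(1/\varepsilon)+\log2 .
\]
So Proposition~\ref{prop:two}(i) lets us fix $\varepsilon$ such that $Z(q)$ and $Z^\T(q)$ are at most $\ell x_n/2-(C_1+1)B$ for all $q\in Q\setminus[\varepsilon,1-\varepsilon]$. It also gives $Z^*\le\ell x_n/2+CB$.

All of these bounds hold outside an event of null probability $O(n^3e^{-2B})$. The likelihood ratio of $c_n$ has second moment $\{1+\int(c_n-1)^2\}^n\le e^B$. By the Cauchy--Schwarz inequality, the same event has probability $o(1)$ under $c_n$.

The margins being uniform, $\sup_{\varepsilon\le q\le1-\varepsilon}nK\{F_n(q),q\}=O_p(1)$, and likewise for the $U_i$. By \eqref{eq:tworow}, $S_n\ge Z(1/2)-O_p(1)$. With probability tending to one, the maximum defining $S_n$ is therefore attained at a grid with two rows or two columns separated at a point of $Q\cap[\varepsilon,1-\varepsilon]$. Using \eqref{eq:tworow} again gives $S_n=Z^*+O_p(1)$, and with it the lower bound on $Z^*$. Theorem~\ref{thm:null}(i) follows on dividing by $n\log2$. \qed

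\subsection{The fitted log-likelihood ratio}\label{app:fit}

Fix $\eta>0$ and let $q\in[\eta,1-\eta]$, possibly depending on the sample. For a step function $p:[0,1]\to[0,1]$, put
\[
f_p(u,v)\equiv I(v\le q)\log\frac{p(u)}q+I(v>q)\log\frac{1-p(u)}{1-q}.
\]
Then $Z(q)$ is the maximum of $\sum_if_p(X_i)$ over step functions with at most $\ell$ steps. Let $\hat p$ be a maximizer given by an optimal partition. Its $j$th step has width $\lambda_j$, contains $m_j$ observations, and has height $\hat p_j$ equal to the average of their bits. To avoid infinite values, set $\tilde p\equiv(1-1/n)\hat p+q/n$ and $f\equiv f_{\tilde p}$. Concavity of the logarithm gives
\begin{equation}\label{eq:fit}
(1-1/n)Z(q)\le\sum_if(X_i)\le Z(q).
\end{equation}
A Taylor expansion where $|\hat p-q|\le\eta/2$, and the bound $|f|\lesssim\log n$ elsewhere, give
\begin{equation}\label{eq:taylor}
|f|\lesssim|\hat p-q|\log n,\qquad \Big|f-\frac{(\tilde p-q)\{I(v\le q)-q\}}{q(1-q)}\Big|\lesssim(\hat p-q)^2\log n .
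\end{equation}

Let $\Omega$ be the event that, on both axes, every interval of width $\lambda$ containing $m$ observations has $|n\lambda-m|\le C\{(m\log n)^{1/2}+\log n\}$. By Bernstein's inequality and a union bound, $\pr(\Omega)\ge1-n^{-2}$ under any copula. On $\Omega$, Pinsker's inequality yields
\begin{equation}\label{eq:L2}
\sum_i\{\hat p(U_i)-q\}^2+n\int(\hat p-q)^2+\sum_j|n\lambda_j-m_j|\,|\hat p_j-q|\lesssim Z(q)+B\log n .
\end{equation}

The next lemma plays the part of the orthogonality to the score in \citet{SDH22}. Let $\Gamma\equiv\sup_{t,q}|\sum_{i\le t}\{I(V_{[i]}\le q)-q\}|$.

\begin{lemma}\label{lem:orth}
If $g$ has supremum norm and total variation $O(1)$, then on $\Omega$,
\[
\Big|n\int(\hat p-q)g\Big|\lesssim\Gamma+Z(q)+B\log n .
\]
\end{lemma}

\begin{proof}
Let $g_j$ be the average of $g$ over the $j$th step, so that the left side is $|\sum_jn\lambda_j(\hat p_j-q)g_j|$. By \eqref{eq:L2} we may replace $n\lambda_j$ by $m_j$. The partial sums of $m_j(\hat p_j-q)$ are partial sums of the centred bits, so they are at most $\Gamma$ in absolute value. Also, $\sum_j|g_{j+1}-g_j|$ is at most the total variation of $g$. Summation by parts gives the claim.
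\end{proof}

\subsection{Proof of Theorem~\ref{thm:null}(ii)}

Let $f$ belong to the height and orientation that attain $Z^*$. By \eqref{eq:fit}, replacing $X_i$ by an independent copy $X_i'$ lowers $Z^*$ by at most $f(X_i)-f(X_i')+Z^*/n$. We always have $Z^*\lesssim n$, so $EZ^*\lesssim B\log n$ by Proposition~\ref{prop:two}(i). The Efron--Stein inequality, \eqref{eq:taylor} and \eqref{eq:L2} give
\[
\var(Z^*)\lesssim E\Big\{\sum_if(X_i)^2+n\int f^2+Z^*\Big\}\lesssim B(\log n)^3 .
\]
The complement of $\Omega$ contributes only $O\{n^{-1}(\log n)^2\}$. Now apply Proposition~\ref{prop:rep}. \qed

\subsection{Proof of Theorem~\ref{thm:null}(iii)}

We show that the statistic increases steadily with a binomial count. Arguments of this kind were used for lower bounds on fluctuations by \citet{LM09} and \citet{C19}.

Put $h\equiv B^{1/2}(\log n)^{-2}$. Divide $[\varepsilon,1-\varepsilon]$ into $O(\log n)$ intervals $[q_0,q_1]$ of length at most $1/\log n$. For one of them, let $Y$ be the maximum of $Z(q)$ over $Q\cap[q_0,q_1]$. By Proposition~\ref{prop:rep} and a union bound over intervals and orientations, it suffices to prove that
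\begin{equation}\label{eq:anti}
\sup_t\pr(t\le Y\le t+h)\lesssim(\log n)^{-5/4}.
\end{equation}

{\bf Step I.} By Proposition~\ref{prop:two}(i) there is $\bar x=x_n+C$ with $\pr(Y>\ell\bar x/2)\le e^{-B}$. Let $r\equiv\lceil(\bar x+3)/\log(1/q_1)\rceil\asymp\log n$. Cut $V_{[1]},\dots,V_{[n]}$ into $\lfloor n/r\rfloor$ blocks of length $r$ and a remainder. Call a block \emph{low} if all its entries are at most $q_0$. This has probability $q_0^r\asymp e^{-x_n}$, so the number $N$ of low blocks is binomial with mean $\mu\asymp B(\log n)^{-3/2}$.

Independently draw the remainder, a uniformly random ordering of the blocks, and for each block one content conditioned to be low and one conditioned not to be. In the $k$th configuration, the first $k$ blocks of the ordering have their low content and the others do not. This configuration has the conditional law of the data given $N=k$. Let $Y_k$ be its value of $Y$. We consider only $k$ with $|k-\mu|\le\mu^{1/2}\log n$. For these, $\pr(N=k)\ge e^{-C(\log n)^2}$, and hence $\pr(Y_k>\ell\bar x/2)\le e^{-B/2}$.

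{\bf Step II.} Let $d\equiv\lceil h\rceil+1$. We claim that
\begin{equation}\label{eq:step}
\pr(Y_{k+d}\ge Y_k+d)\ge1-n^{-c}.
\end{equation}
Condition on the $k$th configuration, and suppose $Y_k\le\ell\bar x/2$. Take an optimal $q$ and $\hat p$, regarding $\hat p$ as a function of the rank. Among $\lfloor\ell/(2d+1)\rfloor$ disjoint groups of $2d+1$ consecutive steps, one has total value at most
\[
(\ell\bar x/2)/\lfloor\ell/(2d+1)\rfloor\le d(\bar x+1).
\]
Replace $\hat p$ by $q$ on this group, which frees $2d$ cuts. Then set the function to $1$ on each of the $d$ blocks that become low. The result has at most $\ell$ steps, and each new block contributes $r\log(1/q)\ge\bar x+3$.

The only further loss is the former contribution of these blocks, which is at most $\varepsilon^{-1}\sum|\hat p(i)-q|$, summed over their indices. The blocks are chosen uniformly among those that were not low. By the inequalities of Cauchy--Schwarz and Pinsker, the expected loss is at most
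\[
C\,\frac{dr}n\sum_{i=1}^n|\hat p(i)-q|\lesssim\frac{dr}n(nY_k)^{1/2}\le dn^{-c}.
\]
So the loss is at most $d$ with probability at least $1-n^{-c}$. The net gain is then at least $d(\bar x+3)-d(\bar x+1)-d=d$, which proves \eqref{eq:step}.

{\bf Step III.} Each residue class modulo $d$ contains $O\{(\log n)^3\}$ of the considered $k$. By \eqref{eq:step}, the expected number of them with $Y_k\in[t,t+h]$ is at most $2$. Therefore
\[
\pr(t\le Y\le t+h)\le2d\max_k\pr(N=k)+\pr(|N-\mu|>\mu^{1/2}\log n)\lesssim h\mu^{-1/2}+n^{-1},
\]
which is \eqref{eq:anti}. \qed

\subsection{Proof of Theorem~\ref{thm:power}}

Write $\Delta=\Delta_n$ and
\[
e_n\equiv\log n+\Delta n^{1/2}+\Delta B(\log n)^3 .
\]
From now on $X$ is a null sample and $X'$ is a sample from the density $1+\Delta s$. Statistics of $X'$ carry a prime. In the next lemma $s$ may depend on $n$, provided the bound in Assumption~\ref{asp}(ii) does not.

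\begin{lemma}\label{lem:couple}
Fix $\eta>0$.
\begin{enumerate}[label=(\roman*)]
\item There is a coupling of $X$ and $X'$ with the following property. If $q\in[\eta,1-\eta]$ is a function of $X$ and $Z(q)=O_p(B\log n)$, then
\[
Z'(q)\ge Z(q)+n\Delta^2\sigma(q)^2-O_p(e_n).
\]
\item There is a coupling with the following property. If $q\in[\eta,1-\eta]$ is a function of $X'$ and $Z'(q)=O_p(B\log n)$, then
\[
Z(q)\ge Z'(q)-O_p(e_n+n\Delta^2).
\]
\end{enumerate}
The same couplings give the corresponding bounds for $Z^\T$.
\end{lemma}

\begin{proof}
(i) Obtain $X'$ by replacing each $X_i$, independently and with probability $\Delta$, by a draw from the density $1+s$. Let $f$ be fitted to $X$ as in Section~\ref{app:fit}. Given $X$, the difference $\sum_if(X_i')-\sum_if(X_i)$ has mean
\[
-\Delta\sum_if(X_i)+n\Delta\int f(1+s).
\]
By \eqref{eq:taylor} and \eqref{eq:L2}, its conditional variance is $O_p\{\Delta B(\log n)^3\}$, and
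\[
n\int f(1+s)=\frac n{q(1-q)}\int\{\tilde p(u)-q\}\int_0^qs(u,v)\dd v\dd u+O_p\{B(\log n)^2\}.
\]
Lemma~\ref{lem:orth} applies to the first term. With \eqref{eq:fit} we obtain
\begin{equation}\label{eq:keep}
\sum_if(X_i')\ge Z(q)-O_p(e_n+\Delta\Gamma).
\end{equation}
A bivariate empirical distribution function is uniformly within $O_p(n^{-1/2})$ of its mean, uniformly over distributions. Hence $\Gamma=O_p(n^{1/2})$, and the error in \eqref{eq:keep} is $O_p(e_n)$.

We now add the signal. Let $t$ attain the maximum defining $\sigma(q)$. Put $\zeta(u)\equiv\pm4\Delta\sigma(q)I(u\le t)$, with the sign of the corresponding integral. Multiplying the odds of $\tilde p$ by $e^\zeta$ gives a step function $p$ with at most $\ell+1$ steps. By Hoeffding's lemma,
\[
f_p\ge f+\zeta\,\{I(v\le q)-q\}-\zeta\,(\tilde p-q)-\zeta^2/8 .
\]
Sum over $X'$. The second term gives $4n\Delta^2\sigma(q)^2+O_p(\Delta n^{1/2})$, and the last costs at most $2n\Delta^2\sigma(q)^2$. Given $X$, the sum of $\zeta(\tilde p-q)$ has variance $O_p(\Delta^3B\log n)$ and mean
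\[
(1-\Delta)\sum_i\zeta(U_i)\{\tilde p(U_i)-q\}+n\Delta\int\zeta(\tilde p-q).
\]
In the order of the $U_i$, the partial sums of $\hat p(U_i)-q$ interpolate those of the centred bits, so the first part is $O(\Delta\Gamma)$. The second is $O_p(e_n)$ by Lemma~\ref{lem:orth}. Altogether,
\[
\sum_if_p(X_i')\ge Z(q)+2n\Delta^2\sigma(q)^2-O_p(e_n).
\]
In a partition into $\ell+1$ intervals, merging the adjacent pair of least total value loses at most a fraction $2/\ell$ of the value. Since $Z(q)/\ell=O_p(\log n)$, part (i) follows.

(ii) Obtain $X$ by replacing each $X_i'$, with probability $\Delta/(1+\Delta)$, by a draw from $1-s$. The result is a null sample. The proof of \eqref{eq:keep} applies with the roles of the samples reversed, and now $\Gamma'=O_p(n^{1/2}+n\Delta)$.
\end{proof}

\noindent{\bf Trivial power in (i) and (ii), family (B).}
Recall that $h=B^{1/2}(\log n)^{-2}$. In both cases $e_n+n\Delta^2=o(h)$. In (i) this uses $Bn^{-1/2}\le B^{1/2}n^{-c}$. In (ii) it uses $B^{5/4}n^{-1/2}\le B^{1/2}n^{-c}$, which is where $a<2/3$ enters. Proposition~\ref{prop:rep} holds for both samples. Apply Lemma~\ref{lem:couple} at the maximizing heights of each orientation. One coupling then has $S_n'\ge S_n-o_p(h)$, and the other has $S_n\ge S_n'-o_p(h)$. For the critical value $t$ of $S_n$,
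\[
\pr(S_n>t+h)-o(1)\le\beta_n\le\pr(S_n>t-h)+o(1).
\]
Both sides tend to $\alpha$ by Theorem~\ref{thm:null}(iii).

\medskip\noindent{\bf Full power in (ii), family (B).}
The functions $\sigma$ and $\sigma^\T$ are continuous, so they are bounded away from zero on $[\varepsilon,1-\varepsilon]$. By \eqref{eq:tworow} and Lemma~\ref{lem:couple}(i),
\[
S_n'\ge Z^*+cn\Delta^2-O_p(e_n).
\]
The critical value of $S_n$ is $Z^*+O_p\{B^{1/2}(\log n)^{3/2}\}$ by Theorem~\ref{thm:null}(ii) and Proposition~\ref{prop:rep}. This error is $o_p(n\Delta^2)$. So is $e_n$, because $\Delta\ge B^{1/4}n^{-1/2}\ge n^cB/n$. Hence $\beta_n\to1$.

\medskip\noindent{\bf Family (A).}
Denote the correlation by $\rho$, so that $\rho\log n\to0$. Replace each coordinate that lies in $[0,n^{-2}]$ or $[1-n^{-2},1]$ by an independent uniform draw from the same interval. This changes the sample with probability at most $4/n$.

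At normal scores $z_1,z_2$, the logarithm of the Gaussian copula density is $O\{\rho(1+z_1^2+z_2^2)\}$. The scores of $n^{-2}$ and $1-n^{-2}$ are $O\{(\log n)^{1/2}\}$. Averaging over the normal tails shows that the modified copula has density $1+\Delta s_n$, with $|s_n|\le1$ and $\Delta=C\rho\log n$. Its conditional distribution functions are monotone in the conditioning variable, so Assumption~\ref{asp}(ii) holds with bound $2$. The copula is unchanged at the points $(1/2,q)$ and $(q,1/2)$ for $q\in[\varepsilon,1-\varepsilon]$, so $\Delta\sigma(q)\gtrsim\rho$ and $\Delta\sigma^\T(q)\gtrsim\rho$ there.

If $\rho=O(n^{-1/2})$, or if $a<2/3$ and $\gamma>1/2-a/4$, then $e_n+n\Delta^2=o(h)$. If $a<2/3$ and $\gamma<1/2-a/4$, then $e_n+B^{1/2}(\log n)^{3/2}=o(n\rho^2)$. The two preceding arguments therefore apply.

\medskip\noindent{\bf Full power in (iii).}
Since $\int s^2>0$, there is a fixed $q\in(0,1)$ with $\sigma(q)>0$. If $n\Delta^2\ge B$, then $e_n=o(n\Delta^2)$. Proposition~\ref{prop:two}, Lemma~\ref{lem:couple}(i) and \eqref{eq:tworow} give
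\[
S_n'\ge\ell(x_n-C_q)/2+\{\sigma(q)^2-o_p(1)\}n\Delta^2 .
\]
The critical value is at most $\ell x_n/2+CB$. So $\beta_n\to1$ once $C_s$ is large enough.

\medskip\noindent{\bf Trivial power in (iii).}
Let $s(u,v)\equiv\psi(u)\psi(v)$, where $\psi\ne0$ is infinitely differentiable and supported in $(0,\varepsilon)$, with $|\psi|\le1$ and $\int\psi=0$. Because it involves only heights $q\ge\varepsilon$, the statistic $Z^*$ is determined by three things: the observations outside $[0,\varepsilon]^2$, the unordered first coordinates of those inside, and their unordered second coordinates. It does not depend on how the last two sets are paired.

The observations outside the square, and the number $N$ inside, have the same law under both hypotheses. Given these, the two sets form a broken sample, whose likelihood ratio we expand as in \citet{BH05}. Averaging $\prod_i\{1+\Delta\psi(U_i)\psi(V_i)\}$ over all pairings gives
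\[
\sum_{k=0}^N\Delta^k\binom Nk^{-1}\Psi_k\Psi_k^\T,
\]
where $\Psi_k$ and $\Psi_k^\T$ are the $k$th elementary symmetric polynomials in the $\psi(U_i)$ and in the $\psi(V_i)$. Under $H_0$ these two families are independent. Each is orthogonal, with second moments at most $\binom Nk$. The likelihood ratio thus has second moment at most $\sum_k\Delta^{2k}\le(1-\Delta^2)^{-1}$, which tends to $1$ because $\Delta^2\le B/n$.

The total variation distance between the laws of $Z^*$ under the two hypotheses therefore tends to zero. Proposition~\ref{prop:rep} applies to both since $n\Delta^2\le B$, and Theorem~\ref{thm:null}(iii) gives $\beta_n\to\alpha$. \qed

\end{document}
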